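\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{times}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Oscillons: when does a still photograph prove chaos?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one noisy, nearly closed loop of an oscilloscope trace can certify chaos in a third-order circuit with unknown equations, given a bound on the stretching near that loop. The test is an explicit inequality. Its tolerance is optimal up to a factor set by the braids involved, and its bounds recover the full topological entropy of the displayed attractor.
\end{abstract}

\maketitle

\textbf{In 1953 Ben F. Laposky exhibited photographs of oscilloscope traces, his ``oscillons'' \cite{lap}. Denisov and Ponomarev noticed that some of them resemble chaotic attractors, and cautioned that a resemblance is not a proof \cite{DP}. A stronger tool is the braid formed by the trace, since a suitably braided periodic orbit implies chaos \cite{boyland}. But a recorded trace never closes exactly, and experimental studies have had to treat a close return as a true cycle \cite{mindlin,amon}. Here we remove this assumption. We show how accurately a loop must close in order to prove chaos, whether or not any cycle lies near it.}

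Some hypothesis about the circuit is unavoidable. Any smooth closed trace is a smooth function of $(\cos\omega t,\sin\omega t)$, so a sine generator and a static waveform shaper can draw it. Nor is the residual of a polynomial fit decisive. In Ref.~\cite{DP} a neuron model was fitted to 26 points of an oscillon by quartic polynomials in three variables. On the Lissajous curve $(\cos t,\sin 5t,\cos 25t)$, the 35 monomials with exponents $i+j+k\le4$ have distinct top frequencies $i+5j+25k$, and so are linearly independent. With suitable sampling times, this output of a linear circuit fits \textit{any} 26 points exactly.

We therefore consider \textit{third-order circuits}. The beam circles a point of the screen, its polar angle $t$ is measured in turns, and the other two state variables obey
\begin{equation}
dx/dt=v(t,x),\qquad x\in\mathbb R^2, \label{ode}
\end{equation}
where $v$ is smooth, 1-periodic in $t$, and unknown. The return map $F$ to the spoke $t=0$ is assumed to send a closed disk $D$ into its interior \cite{extend}. If the position and direction of the beam determine the state, we can take $x=(r,dr/dt)$, with $r$ the radius. Both coordinates can then be measured on a photograph, and all crossings of the trace have the same sign.

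A closed curve of $n$ turns is a closed braid. Its \textit{type} is its isotopy class modulo full twists. A type $\beta$ \textit{forces} a type $\gamma$ if every orientation-preserving homeomorphism of a disk with a cycle of type $\beta$ also has one of type $\gamma$. The \textit{entropy} $h(\gamma)$ is the least topological entropy of such a map with a cycle of type $\gamma$ \cite{boyland}. Both notions depend on the braids alone and can be computed with train tracks \cite{BH}.

What we can observe is a \textit{$\delta$-loop}. This is a continuous curve $y(t)$ of period $n$, with $y_i=y(i)$, such that

(a) the solution of Eq.~(\ref{ode}) with $x(i)=y_i$ satisfies $|x(t)-y(t)|<\delta$ for $i\le t\le i+1$;

(b) different turns of $y$ are more than $2\delta$ apart at each angle, and the closed disks $B_i$ of radius $\delta$ about $y_i$ lie in $D$.

\noindent Thus $\delta$ covers the gap between the ends of the trace, together with the effect of reading errors, noise and parameter drift over one turn. Let $K_j\ge1$ bound the Lipschitz constant of $F^j$ on each $B_i$, with $K_0=1$, and put
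\[
S_q=\sum_{j=0}^{q}K_j,\qquad d_q=\min_i|y_{i+q}-y_i|.
\]
We have three results. The first is the test.

\textbf{(I)} \textit{Let a circuit have a $\delta$-loop of type $\beta$, and let $\beta$ force a type $\gamma$ of period $q$. If
\begin{equation}
\delta\le \frac{d_q}{3S_q}, \label{test}
\end{equation}
then the circuit has a true cycle of type $\gamma$. In particular, $h_{\rm top}(F)\ge h(\gamma)$.}

To prove it, we close the loop artificially and show that the forced cycle misses the places where the map was changed. The closing device is the one Franks used for fixed points \cite{franks}. By (a) and (b), there is a homeomorphism $\psi$, supported in the disjoint disks $B_i$, with $\psi(F(y_{i-1}))=y_i$. The points $y_i$ form a cycle of $G=\psi\circ F$. Its strands are the solution arcs of (a), followed by paths inside the disks. By (b), linear interpolation deforms these strands into $y$ without collisions. So this cycle has type $\beta$, and $G$ has a cycle $Q$ of type $\gamma$.

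Consider points $p_0,\dots,p_q$ such that $p_k$ and $F(p_{k-1})$ either coincide or lie in the same disk $B_l$, at distance at most $\kappa$. The identity
\[
p_q-F^q(p_0)=\sum_{k=1}^{q}\bigl[F^{q-k}(p_k)-F^{q-k}(F(p_{k-1}))\bigr]
\]
gives $|p_q-F^q(p_0)|\le\kappa S_{q-1}$. This applies to the $y_i$ with some $\kappa<\delta$, and to orbits of $G$ with $\kappa=2\delta$. If $Q$ had a point $p$ in $B_i$, then $G^q(p)=p$ would give
\begin{align*}
d_q&\le|y_{i+q}-F^q(y_i)|+|F^q(y_i)-F^q(p)|\\
&\quad+|F^q(p)-p|+|p-y_i|\\
&<\delta\,(S_{q-1}+K_q+2S_{q-1}+1)\le3\delta S_q,
\end{align*}
contrary to Eq.~(\ref{test}). Hence $Q$ avoids all the disks and is a cycle of $F$. Since $\psi$ is isotopic to the identity within the disks, $Q$ has type $\gamma$ for $F$ as well. This proves (I). No estimate of $F$ near $Q$ was used.

For a once-folded band, the R\"ossler-like shape seen in oscillon $\#30$ \cite{DP}, the braid can be recognized by eye. Number the $n$ points of the loop on the spoke from the inside out. Suppose that the beam visits them in the order
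\[
1\to2\to\dots\to(n-3)\to(n-1)\to(n-2)\to n\to1,
\]
that no two turns cross more than once between passages of the spoke, and that all crossings have one sign. The loop then has the type $\beta_n$ of the horseshoe cycle $10^{n-3}10$. Hall proved that $\beta_n$ forces $\beta_q$ for $5\le q\le n$, and that $h(\beta_q)$ is the entropy of the piecewise linear interval map with the same permutation \cite{hall}. This entropy is $\ln\lambda_q$, where $\lambda_q$ is the largest root of \cite{poly}
\[
\lambda^q-2\lambda^{q-1}+2\lambda-1=0.
\]
Thus \textit{six turns in the order $1,2,3,5,4,6$, with $\delta\le d_5/(3S_5)$, prove that $h_{\rm top}(F)\ge\ln\lambda_5>0.54$.} Here $d_5$ is the shortest step $|y_{i+1}-y_i|$. If, for instance, $K_j=2^j$, the tolerance is $d_5/189$. Longer loops of this family give bounds that tend to $\ln2$.

The second result says that the test misses no entropy. Let $\Lambda$ be the limit set of the displayed orbit of $F$. We call $\Lambda$ isolated if it is the largest invariant set in one of its neighborhoods, as an attracting set is.

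\textbf{(II)} \textit{Let $\Lambda$ be isolated, with $h=h_{\rm top}(F|_\Lambda)>0$. Fix any bounds $K_j$, however crude, on the Lipschitz constants of $F^j$ in $D$. For every $\varepsilon>0$, some finite stretch of the trajectory closes into a $\delta$-loop that passes test (I) with $h(\gamma)>h-\varepsilon$.}

The supremum of the certified bounds therefore lies between $h_{\rm top}(F|_\Lambda)$ and $h_{\rm top}(F)$. It is the entropy of the circuit whenever the attractor carries that entropy. The third result says that only the constant in Eq.~(\ref{test}) can be improved.

\textbf{(III)} \textit{For every type $\beta$ of period $n\ge2$ and every $q$ not divisible by $n$, there are constants $C,d>0$ with the following property. For arbitrarily small $\delta$, some circuit has a $\delta$-loop of type $\beta$ with $d_q\ge d$ and $\delta\le Cd_q/S_q$, although all its trajectories converge to a single one-turn limit cycle.}

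In particular, without a bound on the stretching, no nonzero gap is small enough to prove chaos in the class (\ref{ode}). The proofs of (II) and (III) are given in Appendix A, and earlier criteria are compared in Appendix B.

These results have limits. Positive entropy guarantees a chaotic invariant set, which need not be an attractor. Statement (II) does not estimate the exposure or the resolution required. We have not measured Laposky's prints, and we do not claim that they pass the test. His case does, however, reduce to definite questions: whether one of his circuits was of the form (\ref{ode}), how strongly it could stretch, and whether a print resolves a loop satisfying Eq.~(\ref{test}) with $h(\gamma)>0$. The circuit equations themselves are not needed.

\section{Appendix A}

\textbf{Proof of (II):} We may assume $\varepsilon<h$. It suffices to find cycles $P,Q\subset\Lambda$, of periods $n>q$ and types $\beta,\gamma$, such that $\beta$ forces $\gamma$ and $h(\gamma)>h-\varepsilon$. Indeed, the trajectory has stretches $x(t)$, $0\le t\le n$, that start arbitrarily close to $P$. Close them by setting $y(t)=x(t)+(t/n)[x(0)-x(n)]$. These are $\delta$-loops of type $\beta$ with $\delta\to0$, while $d_q$ tends to a positive limit because $q<n$. So Eq.~(\ref{test}) eventually holds.

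Steps 1--3 adapt a construction of Franks and Handel \cite{FH}, Alves and Meiwes \cite{AM}, and Meiwes \cite{meiwes}, who places periodic points at the corners of a horseshoe's rectangles. We use two nested sets of corners. Step 4 is the continuation argument of Asimov, Franks and Hall \cite{AF}.

\textit{1. A horseshoe.} By the variational principle and Katok's theorem \cite{katok}, every neighborhood of $\Lambda$ contains a hyperbolic horseshoe of entropy greater than $h-\varepsilon/2$. Since $\Lambda$ is isolated, we can take it inside $\Lambda$. Choose a small Markov rectangle, with coordinates along the locally invariant stable and unstable foliations \cite{PT}. For a suitable large $M$, the map $H=F^M$ sends $N_0>e^{M(h-\varepsilon/2)}>8$ disjoint horizontal strips $U_i$ of this rectangle onto disjoint vertical strips $V_i$, preserving both foliations. Each two-sided sequence of labels is the itinerary of exactly one point. This point lies in $\Lambda$, and it is a saddle if periodic.

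Pass to a power $H^\ell$. Its strips are labeled by words, whose first letter locates the horizontal strip and whose last letter locates the vertical one. For $k=1,\dots,4$, keep one word that joins the $k$th lowest $U$ to the $k$th leftmost $V$, and one that joins the $k$th highest $U$ to the $k$th rightmost $V$. Keep also the $(N_0-8)^2N_0^{\ell-2}$ words that neither start in these eight $U$'s nor end in these eight $V$'s. Take $\ell$ large and rename $H^\ell$ as $H$ and $M\ell$ as $M$. We now have $N$ strips, with
\begin{equation}
M^{-1}\ln(N-8)>h-\varepsilon, \label{count}
\end{equation}
and the labels $1,\dots,4$ and $N-3,\dots,N$ occupy the extreme places, in order, among both the $U_i$ and the $V_i$.

\textit{2. Isolating periodic points.} Let $(a,b)$ be $(1,N)$ or $(3,N-2)$. Put $I=\{a+1,\dots,b-1\}$ and $J=\{a+2,\dots,b-2\}$. Write down, once each, all the words $c\,i\,c'$ with $c,c'\in\{a,b\}$ and $i\in I$, and append any number of letters $a$. Let $Z$ be the cycle of $H$ with this repeating itinerary.

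Two fixed points are in the same \textit{Nielsen class} if some lift of the map to the universal cover fixes a lift of each. We claim that \textit{a fixed point $x$ of $H^k$ whose itinerary uses only labels in $J$ is alone in its Nielsen class in the complement of $Z$.}

For $i\in I$, exactly four points of $Z$ lie in $U_i$, one in each cell $V_c\cap U_i\cap H^{-1}(U_{c'})$. Join them into a quadrilateral $R_i\subset U_i$ whose sides are horizontal or vertical outside these cells. The $R_i$ are disjoint and meet $Z$ only at their corners. The image $H(R_i)\subset V_i$ runs from $U_a$ to $U_b$. It crosses each $R_j$ exactly once, from one horizontal side to the other, and misses the vertical sides.

Work in the universal cover of the open disk minus $Z$, and call a lift $T$ of some $R_i\setminus Z$ a tile. Each side of $T$ is a properly embedded line and cuts off a closed half-plane. Let $A^u(T)$ be the union of the two half-planes behind the horizontal sides, and $A^s(T)$ the union of the other two. Fix a lift $\tilde H$, and suppose that $\tilde H(T)$ crosses $T'$. The half-planes behind the two horizontal sides of $\tilde H(T)$ are connected and miss $T'$. Therefore $\tilde H$ maps the two halves of $A^u(T)$ into different halves of $A^u(T')$.

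Say that $T$ \textit{separates} $p$ and $p'$ if they lie in different halves of $A^u(T)$. The number $\nu(p,p')$ of separating tiles is finite, since all of them meet a compact path from $p$ to $p'$. If $T$ separates $p,p'$, then all $|I|$ tiles crossed by $\tilde H(T)$ separate $\tilde Hp,\tilde Hp'$.

Different separating tiles $T_1,T_2$ produce different tiles in this way. Indeed, $T_2\subset A^u(T_1)$, for otherwise $T_1\cup A^u(T_1)$ would connect $p$ to $p'$ while missing $T_2$. So $\tilde H(T_2)\subset A^u(T')$ for each $T'$ crossed by $\tilde H(T_1)$, and $\tilde H(T_2)$ does not cross $T'$. Hence
\begin{equation}
\nu(\tilde Hp,\tilde Hp')\ge2\,\nu(p,p'). \label{double}
\end{equation}

Now let $x'$ be in the Nielsen class of $x$. They have lifted orbits $p_j,p'_j$ such that the pair $(p_{j+k},p'_{j+k})$ is a deck translate of $(p_j,p'_j)$. The sequence $\nu(p_j,p'_j)$ is periodic, so it vanishes by Eq.~(\ref{double}). Each $p_j$ lies inside a tile $T_j$. Since the labels of $x$ are in $J$, the strip $\tilde H(T_j)$ crosses further tiles on both sides of $T_{j+1}$. If $p'_j$ were in $A^u(T_j)$, one of these would separate $p_{j+1}$ from $p'_{j+1}$, which is impossible. The same argument for $H^{-1}$, with horizontal and vertical exchanged, excludes $p'_j\in A^s(T_j)$. So $p'_j\in T_j$ for all $j$. Then $x'$ has the itinerary of $x$, and $x'=x$, as claimed.

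\textit{3. The cycle $Q$.} Let $Z_Q$ be a cycle $Z$ for $(a,b)=(3,N-2)$. Let $Q$ be its full $F$-orbit, of period $q$ and type $\gamma$. If $k$ is not a multiple of the $H$-period of $Z_Q$, then $H^k$ fixes no point of $Q$. It has $(N-8)^k$ fixed points with labels in $J$. Each has index $\pm1$ and is alone in its Nielsen class in the complement of $Z_Q$, hence also in the complement of $Q$. The exponential growth rate of the number of Nielsen classes of nonzero index bounds from below the entropy of every homeomorphism in the same isotopy class relative to $Q$ \cite{jiang,boyland}. By Eq.~(\ref{count}), $h(\gamma)>h-\varepsilon$.

\textit{4. The cycle $P$.} Let $Z_P$ be a cycle $Z$ for $(a,b)=(1,N)$, with so many letters appended that its $F$-orbit $P$ has period $n>q$. Fix $x\in Z_Q$. Its labels lie in the set $J$ of $Z_P$. By Step 2, applied to $H^q=(F^q)^M$, the point $x$ is alone in its Nielsen class for $F^q$ in the complement of $P$.

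Take any orientation-preserving disk homeomorphism with a cycle of the type $\beta$ of $P$. After a change of coordinates, it is the end of an isotopy $G_s$, $0\le s\le1$, relative to $P$, with $G_0=F$. Extend all $G_s$ over an outer collar in which points drift inward and whose outer edge rotates irrationally. This adds no cycles. As $q<n$, the compact set $W=\{(s,z):G_s^q(z)=z\}$ avoids both $P$ and the boundary.

In the universal cover of the complement of $P$, let $\Phi_s$ be the continuous family of lifts of $G_s^q$ for which $\Phi_0$ fixes a lift of $x$. The fixed points of this family project onto an open and closed subset $W_0$ of $W$ \cite{jiang}, whose slice at $s=0$ is $\{x\}$.

All points of $W_0$ have least period $q$. Otherwise, for some $s$ and some proper divisor $q'$ of $q$, a lift $L_s$ of $G_s^{q'}$ would share a fixed point with $\Phi_s$. Then $L_s^{q/q'}=\Phi_s$, and by continuation this holds for all $s$. So $L_0$ would permute the fixed points of $\Phi_0$, giving $F^{q'}(x)=x$, which is false.

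It follows that the braid type is locally constant on $W_0$. The part of $W_0$ with type $\gamma$ is thus open and closed in $W$, and the fixed-point index of its slices does not depend on $s$. This index is $\pm1$ at $s=0$, so the slice at $s=1$ is not empty. Hence $\beta$ forces $\gamma$, and (II) is proved.
\\

\textbf{Proof of (III):} Take a smooth closed curve $y^0$ of type $\beta$ whose turns are more than $10\rho$ apart, and a vector $w$ of length $\rho$. The curve
\[
x^0(t)=y^0(t)+(t/n)\,w,\qquad 0\le t\le n,
\]
is an embedded arc in $(\mathbb R/\mathbb Z)\times\mathbb R^2$. We first make it a trajectory of a circuit without chaos.

Let $x^1$ be an $n$-turn arc of the system $dx/dt=-x$, far enough out to miss $x^0$. Join the end of $x^0$ to the start of $x^1$ by one more turn in general position, to obtain a smooth embedded arc. Extend its tangent $(1,dx/dt)$ to a vector field $(1,u(t,x))$ with $u$ compactly supported. The time-$(n+1)$ map of this field preserves $t$ modulo 1, is the identity far away, and carries $x^0$ to $x^1$. Pull back $dx/dt=-x$ by this map. The resulting circuit has the trajectory $x^0$ and a globally attracting one-turn cycle, and any large disk serves as $D$. Let $K_j^0\ge1$ be global Lipschitz constants for the iterates of its return map, with sums $S_q^0$.

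Next we shrink the gap. For $0<\eta<1$, choose a smooth function $\phi$ with $\phi(s)=\eta s$ for $s\le\rho$, $\phi(s)=s$ for $s\ge2\rho$, and $\eta\le\phi'\le3$. At each angle $t$, change coordinates by the radial map $s\mapsto\phi(s)$ about each point $y^0(t+i)$. This change has Lipschitz constant at most 3, and its inverse at most $1/\eta$. The new circuit still has a globally attracting one-turn cycle, and we can take $S_q\le3S_q^0/\eta$. It has the trajectory $x^\eta(t)=y^0(t)+\eta(t/n)w$. Close it by setting
\[
y(t)=x^\eta(t)-\eta w\max(0,t-n+1).
\]
This curve agrees with $x^\eta$ at $t=0,\dots,n-1$ and stays within $\eta\rho$ of both $x^\eta$ and $y^0$. It is therefore a $\delta$-loop of type $\beta$, with $\delta=2\eta\rho$ and $d_q>8\rho$. Finally, $\delta S_q\le6\rho S_q^0<S_q^0d_q$. This proves (III), with $C=S_q^0$ and $d=8\rho$.

\section{Appendix B}
\textbf{Chaos from finite evidence, a chronology:}
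\begin{itemize}
\item \underline{1975} For interval maps, Li and Yorke obtain chaos from the order of four successive iterates, with no closure or stretching bound \cite{LY}. By (III), the class (\ref{ode}) admits no such criterion for close returns.

\item $^\star$\underline{1983--1994} The theory of braid forcing: one exact cycle can imply positive entropy \cite{AF,boyland,hall}.

\item $^\star$\underline{1991} Mindlin \textit{et al.} use close returns in chemical data as substitutes for cycles \cite{mindlin}.

\item \underline{1999} Mischaikow \textit{et al.} derive symbolic dynamics from noisy data with the Conley index \cite{MMRS}. This requires an enclosure of the map on a neighborhood of the chaotic set. Test (I) requires estimates along one loop only.

\item $^\star$\underline{2004} Amon and Lefranc infer chaos in an optical oscillator from a nine-turn close return \cite{amon}. This is the closest predecessor of (I). They argue that a cycle of the same type exists because the gap is much smaller than the distance between strands. Statement (III) shows that this comparison alone is not sufficient, and (I) gives one that is.

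\item \underline{2010} Denisov and Ponomarev propose, from the shapes of three oscillons, that Laposky saw chaos \cite{DP}.

\item $^\star$\underline{2021--2023} Alves and Meiwes recover the entropy of a surface diffeomorphism from the braids of its exact cycles \cite{AM}, and Meiwes treats three-dimensional flows \cite{meiwes}. Statement (II) recovers it from inexact loops of one trajectory.

\item \underline{2023--2026} Finite criteria for rotational chaos in the annulus, based on two fixed points or two disks that rotate differently \cite{annulus}.

\item $^\star$\underline{2026} Alves, Meiwes and Sohn show that the entropy of a Hamiltonian surface map drops little under area-preserving changes inside disks of small area \cite{AMS}. Their threshold depends on the whole map.
\end{itemize}

$^\star$ These arguments start from exact periodic orbits, or treat a close return as one.

\begin{thebibliography}{99}
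\bibitem{lap} B. F. Laposky, \textit{Electronic Abstractions} (Cherokee, Iowa, 1953).
\bibitem{DP} S. Denisov and A. V. Ponomarev, Chaos \textbf{21} (2011), doi:10.1063/1.3562545; arXiv:1007.4790.
\bibitem{boyland} P. Boyland, Topology Appl. \textbf{58}, 223 (1994).
\bibitem{mindlin} G. B. Mindlin, H. G. Solari, M. A. Natiello, R. Gilmore, and X.-J. Hou, J. Nonlinear Sci. \textbf{1}, 147 (1991).
\bibitem{amon} A. Amon and M. Lefranc, Phys. Rev. Lett. \textbf{92}, 094101 (2004).
\bibitem{extend} As usual, we extend $F|_D$ to a homeomorphism of a larger closed disk, all of whose interior points eventually enter $D$ and whose boundary rotates irrationally. This adds neither cycles nor entropy. The extension is also denoted by $F$, and entropy is measured per turn.
\bibitem{BH} M. Bestvina and M. Handel, Topology \textbf{34}, 109 (1995).
\bibitem{franks} J. Franks, Ann. of Math. \textbf{128}, 139 (1988).
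\bibitem{hall} T. Hall, Nonlinearity \textbf{7}, 861 (1994); see also A. de Carvalho and T. Hall, arXiv:math/0204115, Sec.~1.1. In their terms, $\beta_n$ is the ``no bogus transition'' type of height $1/(n-2)$. Among these types, a smaller height forces a larger one.
\bibitem{poly} In the transition graph of the intervals $[j,j+1]$, the first-return loops at $[q-1,q]$ have the generating function $z^2+(z^3+\dots+z^{q-2})(2-z)/(1-z)$. Set it equal to 1 and put $z=1/\lambda$. For $q=5$ this gives $\lambda+1/\lambda=(1+\sqrt{13})/2$, so $\lambda_5\approx1.722$.
\bibitem{FH} J. Franks and M. Handel, Proc. Amer. Math. Soc. \textbf{102}, 753 (1988).
\bibitem{AM} M. R. R. Alves and M. Meiwes, arXiv:2112.11351.
\bibitem{meiwes} M. Meiwes, arXiv:2308.06047.
\bibitem{AF} D. Asimov and J. Franks, Lecture Notes in Math. \textbf{1007}, 22 (1983); T. Hall, Math. Proc. Cambridge Philos. Soc. \textbf{110}, 523 (1991).
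\bibitem{katok} A. Katok, Publ. Math. IH\'ES \textbf{51}, 137 (1980); A. Katok and L. Mendoza, Theorem S.5.9 in A. Katok and B. Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995). For a $C^2$ surface diffeomorphism and an ergodic measure of positive entropy, there are horseshoes arbitrarily near the support whose entropies approach that of the measure.
\bibitem{PT} J. Palis and F. Takens, \textit{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press, 1993), Appendices 1 and 2.
\bibitem{jiang} B. Jiang, \textit{Lectures on Nielsen Fixed Point Theory} (AMS, 1983); Pacific J. Math. \textbf{172}, 151 (1996). The entropy inequality goes back to N. V. Ivanov, Soviet Math. Dokl. \textbf{26}, 63 (1982).
\bibitem{LY} T.-Y. Li and J. A. Yorke, Amer. Math. Monthly \textbf{82}, 985 (1975).
\bibitem{MMRS} K. Mischaikow, M. Mrozek, J. Reiss, and A. Szymczak, Phys. Rev. Lett. \textbf{82}, 1144 (1999).
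\bibitem{annulus} A. Passeggi and F. A. Tal, arXiv:2305.02963; M. J. Capi\'nski, M. Gr\"oger, A. Passeggi, and F. A. Tal, arXiv:2506.06608; A. Passeggi and F. Pir\'an, arXiv:2605.28708.
\bibitem{AMS} M. R. R. Alves, M. Meiwes, and B. Sohn, arXiv:2608.31132.
\end{thebibliography}
\end{document}
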